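# Fermionic Quantum Turbulence with Random Orbitals: Guaranteed Accuracy below Quadratic Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest simulations of turbulence in superfluid Fermi gases evolve a number of quasiparticle orbitals proportional to the lattice volume $V$. They need $O(V^2)$ memory and an $O(V^3)$ diagonalization. We prove that $R\ll V$ random orbitals can replace the full set, and that $R$ need grow only polynomially with the simulated time $t$, however chaotic the flow. With white noise of any strength $D>0$ added to the mean fields, the distribution of entire histories differs from the full-orbital one by a relative entropy per site of order $(R_0/R)^2$. Here $R_0=O(1+t/D)$ is independent of $V$. For $R\gg R_0\sqrt V$ no statistical test can tell the two apart, and the exponent of $V$ is optimal. Without noise, about $t/\epsilon^2$ orbitals, up to logarithms, produce an exact full-orbital solution in an external field of size $O(\epsilon)$. The results are analytic and concern scaling with system size.

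## Significance

Pauli exclusion makes the memory needed to simulate a fermionic superfluid grow as the square of its volume. Random sampling of the orbitals is a known shortcut, but turbulence amplifies small errors exponentially, so the usual error estimates soon become useless. We give estimates that are immune to this amplification. They show that the statistics of fermionic turbulence, including the temperatures of vortex cores, can be computed with a vanishing fraction of the orbitals as the system grows.

## Introduction

The time-dependent superfluid local density approximation (TDSLDA) describes both the motion of vortices in a Fermi gas and the quasiparticles in their cores. Wlazłowski *et al.* [1] used it to simulate turbulence on a lattice of $V=N^3=100^3$ sites. By reading the core density as a thermometer, they found evidence that vortices heat up as the tangle decays. The calculation evolved about $6\times10^5$ orbitals, occupied 164 TB, and began with diagonalizations of matrices of dimension two million. The number of orbitals still scales with the basis size in the current toolkit [2], so doubling $N$ multiplies the memory by 64.

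For static problems, diagonalization can be avoided by polynomial and Krylov methods [3,4] or by random vectors [5,6], and the stochastic iteration has been analyzed rigorously [7]. Random orbitals have also been propagated in real time, as "low-cost fermions" in field theory [8] and in stochastic time-dependent density functional theory [9,10]. We adopt this algorithm. Its accuracy in nonlinear dynamics has been established by empirical convergence checks.

The obstacle to a proof is feedback. The random orbitals generate the mean field that moves them, so they soon cease to be an independent sample. A direct stability estimate gives an error $e^{ct}/\sqrt R$, which calls for exponentially many orbitals.

Here we remove this exponential by bounding how much information the mean fields can acquire about the random vectors. That information controls the bias of reused samples is an idea from adaptive data analysis [11]. Entropy methods for mean-field limits were developed by Jabin and Wang [12]. The closest precedent is Lacker's $O(1/R^2)$ entropy bound for $R$ interacting diffusions [13], which uses the same Girsanov and conditioning steps as our proof. It concerns particles with independent noises, and its constant grows exponentially in time. Our orbitals share one noise, and our bound holds for times proportional to $R$, uniformly in the volume. To our knowledge, these are the first such guarantees for self-consistent random orbitals.

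## Results

### Theoretical Framework: TDSLDA on a Lattice

We set $\hbar$, the mass and the lattice spacing to one. As in [1], we consider equal spin populations and an effective mass equal to the bare mass. The orbitals $\varphi_k=(u_k,v_k)^T\in\mathbb C^{2V}$ and their occupations $f_k$ define

$$\gamma=\sum_k f_k\,\varphi_k\varphi_k^\dagger,\qquad 0\le\gamma\le1 .$$

The $2\times2$ block $m_x=\gamma(x,x)$ contains the density $n=2(m_x)_{22}$ and the anomalous density $\nu=(m_x)_{12}$. The equation of motion is

$$i\dot\gamma=[\mathcal H,\gamma],\qquad \mathcal H=K+\bigoplus_x W(m_x),\qquad K=\sigma_z\otimes\left(-\tfrac12\nabla^2\right).\tag{1}$$

The traceless Hermitian matrix $W$ contains the Hartree and chemical potentials on its diagonal and the regularized pairing field off it.

For $2\times2$ matrices, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the Frobenius norm and inner product. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms.

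We assume that $W$ is twice continuously differentiable, and bounded together with these derivatives. For the SLDA this means smoothing the functional near zero density and cutting it off at unphysically large arguments. There are then constants $\Lambda$ and $L$, independent of $V$, such that $\|\mathcal H\|\le\Lambda$ and

$$|W(m+z)-W(m)|\le L\min(|z|,1),\qquad |W(m+z)-W(m)-W'(m)z|\le L\,\psi(z),\tag{2}$$

where $\psi(z)=\min(|z|^2,|z|)$.

Statements about energy refer to the *conservative form* of the theory, which keeps the complete lattice basis. Particle–hole symmetry then lets us write $n=1-m_{11}+m_{22}$, and up to a constant

$$E[\gamma]=-\operatorname{Tr}K\gamma+\sum_x\mathcal F(m_x),\qquad W=-\nabla\mathcal F .\tag{3}$$

Since $\delta E=-\operatorname{Tr}\mathcal H\,\delta\gamma$, Eq. (1) conserves $E$ for any Hermitian $\gamma$. All other statements also hold for a truncated basis.

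### Theoretical Framework: Random Orbitals

Write the initial state as $\gamma_0=\Gamma\Gamma^\dagger$. The matrix $\Gamma$ can be applied as a polynomial in the static Hamiltonian, without diagonalization (see Methods). Draw independent standard complex Gaussian vectors $\xi_1,\dots,\xi_R\in\mathbb C^{2V}$ and set

$$\chi_r(0)=\Gamma\xi_r,\qquad i\dot\chi_r=\Big[K+\bigoplus_xW(\hat m_x)\Big]\chi_r,\qquad \hat m_x=\frac1R\sum_{r=1}^R\chi_r(x)\chi_r(x)^\dagger .\tag{4}$$

This takes $O(RV)$ memory and $O(RV\ln V)$ operations per time step.

The propagator $U_t$ generated by such a run also defines a full state,

$$\gamma_t=U_t\gamma_0U_t^\dagger .\tag{5}$$

This state is never stored. It has exactly the occupations of $\gamma_0$, so it obeys the Pauli principle. We denote its blocks by $m_x$, and define the errors in the densities and in the fields by

$$z_x=\hat m_x-m_x,\qquad w_x=W(\hat m_x)-W(m_x).$$

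### Accuracy of the Statistics

Turbulence is characterized by distributions, so we first compare ensembles. To define them, we add weak white noise to the three real components of the field on each site. Let $Y_x(t)$ be the time integral of the applied field, and let $B_x$ be independent standard Brownian motions in the space of traceless Hermitian matrices. The two simulations are

$$\text{all orbitals: }\ dY_x=W(m_x)\,dt+\sqrt D\,dB_x,\qquad \text{random orbitals: }\ dY_x=W(\hat m_x)\,dt+\sqrt D\,dB_x .\tag{6}$$

Both use the same rule to obtain a unitary $U_t$ from the path of $Y$ up to time $t$. It may be the exact Stratonovich evolution $dU=-i(K\,dt+\circ\,dY)U$. It may also be any unitary integrator, for instance one that multiplies $U$ by $e^{-i\tau K}e^{-i[Y(t)-Y(t-\tau)]}$ at the end of each step $\tau$. The Laplacian is arbitrary and may be the spectral one of [1].

The noise can be made as gentle as desired. For exact evolution in the conservative form, it changes the mean energy per site by at most

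$$(6\Lambda+2L)\,Dt .\tag{7}$$

Let $Q_t$ and $P_t$ be the distributions of the whole history of $Y$ up to time $t$, with all orbitals and with random orbitals respectively. The second includes the average over $\xi$. Let $S(P\|Q)=\int\ln(dP/dQ)\,dP$ be the relative entropy.

**Theorem 1.** *Let $R\ge R_0:=16+4L^2t/D$. For every lattice size, initial state and time step,*

$$\frac{S(P_t\|Q_t)}V\le\frac92\Big(\frac{R_0}R\Big)^2,\qquad \mathbb E\,\frac1V\sum_x\psi\big(z_x(t)\big)\le\frac{44}R .\tag{8}$$

The first bound compares the dynamics. The second says that the sampled densities remain as accurate, in order of magnitude, as those of a fresh sample. No Lyapunov exponent enters either.

By Pinsker's inequality, every event $\mathcal A$ concerning the history satisfies

$$|P_t(\mathcal A)-Q_t(\mathcal A)|\le\frac32\,\frac{R_0\sqrt V}{R}.\tag{9}$$

Thus $R\gg R_0\sqrt V$ orbitals reproduce every statistic of the full simulation. For the estimator (4) the power of $V$ cannot be lowered: Methods gives a simple case in which the two simulations are distinguished with probability tending to one when $1\ll R\ll\sqrt V$.

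Self-averaging observables need fewer orbitals. Suppose that in the full simulation $X$ has sub-Gaussian fluctuations of size $\sigma/\sqrt V$, meaning $\mathbb E_Qe^{\lambda(X-\mathbb E_QX)}\le e^{\lambda^2\sigma^2/2V}$ for all real $\lambda$. Then

$$|\mathbb E_PX-\mathbb E_QX|\le3\sigma R_0/R ,\tag{10}$$

with no factor of the volume.

### Accuracy without Noise

For $D=0$ we give a backward error estimate. By construction, the state (5) solves the full TDSLDA in the external field $w$:

$$i\dot\gamma=\Big[K+\bigoplus_x\big(W(m_x)+w_x\big),\gamma\Big].\tag{11}$$

The question is how long $w$ stays small. We treat two schemes:

- **(a)** Exact time evolution up to time $t$, with a finite-difference Laplacian of any fixed range.
- **(b)** A split-step integrator with any Laplacian, including the spectral one. It alternates fixed kinetic propagators with $N_t$ on-site steps. Equation (11) is then split in the same way, and $w$ acts only during the on-site steps.

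**Theorem 2.** *Let $R\ge16$ and set*

$$\epsilon^2=c\,\frac{(1+t)\ln^4[(1+t)R]}R\ \ \text{in case (a)},\qquad \epsilon^2=c\,\frac{N_t\ln(N_tR)}R\ \ \text{in case (b)}.$$

*The constant $c$ depends only on $\Lambda$ and the stencil range in (a), and is absolute in (b). With probability at least $1-2e^{-V}$, at all times at which $w$ acts,*

$$\frac1V\sum_x\psi(z_x)\le\epsilon^2,\qquad \frac1V\sum_x|w_x|^2\le L^2\epsilon^2 .\tag{12}$$

*In case (a) with the conservative form, the same event gives, for all $s\le t$,*

$$\big|E[\gamma_s]-E[\gamma_0]\big|\le c'V(\epsilon+\epsilon^2),\tag{13}$$

*with $c'$ independent of $V$, $R$ and $t$.*

Equation (13) matters for studies of thermalization. A general field of size $\epsilon$ could do work of order $\epsilon t$ per site. The net work done by the sampling error is only $O(\epsilon)$.

### Performance of the Algorithm

The table gives the resulting costs at fixed accuracy and time step, with the noise budget $Dt$ also fixed. The last column corresponds to a fixed number of sound crossings of the box. The work per step equals the memory up to a factor $\ln V$.

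| Method | Quantity controlled | Orbitals | Memory, fixed $t$ | Memory, $t\propto N$ |
|---|---|---|---|---|
| All orbitals [1,2] | Reference | $V$ | $V^2$ | $N^6$ |
| Eq. (9) | Probability of every event | $\sqrt V\,t/D$ | $V^{3/2}$ | No gain |
| Eq. (8) | Relative entropy per site | $t/D$ | $V$ | $N^5$ |
| Theorem 2 | Residual field | $t\times$ logarithms | $V$ | $N^4\times$ logarithms |

The last row requires $R\propto N$ up to logarithms. This agrees with the empirical finding of [8], for a different model, that an ensemble about as large as the linear lattice size usually suffices.

### Results for Quantum Turbulence

The vortex length, flow energy and core temperatures studied in [1] are all functions of $\gamma_t$, and hence of the history $Y$. Equation (9) therefore applies to their joint distribution at all times. It covers, for example, any correlation between core heating and reconnections.

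The core thermometer needs the density at individual sites, whereas Eqs. (8) and (12) control spatial averages. To read it, one can propagate $R'$ further random orbitals that feel the fields but do not contribute to them. These are independent of $U_t$. Conditional on the run, their density estimate $n'(x)$ is therefore $n(x)$ times a mean of $R'$ independent unit exponential variables. Chernoff's bound gives

$$\Pr\big(|n'(x)-n(x)|>\eta\,n(x)\big)\le2e^{-R'\eta^2/4},\qquad 0<\eta\le1 .$$

A union bound shows that

$$R'\ge4\eta^{-2}\ln(2VN_f/p)$$

orbitals give relative accuracy $\eta$ on every site of $N_f$ frames, with probability at least $1-p$. This holds for any duration, and also when the core positions are selected from the data. The same passive orbitals give an independent estimate of $z_x$ and $w_x$ during the run.

## Discussion

The quadratic cost of the calculation in [1] is not needed to obtain its statistics. At fixed duration, $O(V^{3/2})$ memory reproduces the distribution of the entire noisy history. Linear memory controls the relative entropy per site or, without noise, the residual in the equation of motion. The growth with time is polynomial because unitary evolution preserves the size of the sample's error. The local densities become biased only if the fields adapt to that particular sample, and the fields have few degrees of freedom per site with which to do so.

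These results have several limits.

- We have run no simulations, and our constants are worst-case. For the $100^3$ lattice and the long runs of [1], the guaranteed $R$ exceeds the number of orbitals used there. The proven gain is asymptotic in $V$. Whether a small $R$ already works at that size must be tested, for instance with passive orbitals.
- Theorem 1 concerns the weakly noisy TDSLDA. The noise also acts on the pairing field, so it does not conserve particle number.
- Equation (10) assumes self-averaging, and we do not bound the dependence of $\sigma$ on time.
- Theorem 2 does not say that an individual unperturbed trajectory is followed for long times.
- The static mean fields are an input. They can be sought by diagonalization-free methods [3,4,6], whose convergence we do not analyze.

## Materials and Methods

### Standard tools

We use the Donsker–Varadhan inequality [14],

$$\mathbb E_\pi X\le S(\pi\|\pi_0)+\ln\mathbb E_{\pi_0}e^X .\tag{14}$$

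We also use Pinsker's inequality $|P(\mathcal A)-Q(\mathcal A)|\le\sqrt{S(P\|Q)/2}$, the chain rule for relative entropy, and the Gaussian Poincaré inequality [14].

Two facts about diffusions are needed [15, Ch. 7].

1. *Girsanov formula.* Let $b$ and $b^0$ be bounded non-anticipating functionals of the path. The equations $dY=b\,dt+\sqrt D\,dB$ and $dY=b^0dt+\sqrt D\,dB$ with $Y(0)=0$ have unique laws, both equivalent to that of $\sqrt D B$. The relative entropy of the first with respect to the second is $\frac1{2D}\mathbb E\int_0^t|b-b^0|^2ds$, where the expectation is under the first.
2. *Innovation theorem.* If the bounded drift also depends on hidden variables independent of $B$, then $Y$ alone solves an equation of the same form. Its drift is the conditional expectation of the original drift given the past of $Y$.

In particular, the exact propagator $U_t[Y]$ can be defined once, as the solution of a linear equation driven by $\sqrt DB$, and used under all these laws.

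### Fluctuations of the sampled densities

Let $\pi_0$ be the Gaussian law of $\xi=(\xi_1,\dots,\xi_R)$, and let $C=R^{-1}\sum_r\xi_r\xi_r^\dagger$. For fixed matrices with $\|A\|,\|G\|\le1$, let $z_x$ be the Hermitian part of the $(x,x)$ block of $AG(C-1)G^\dagger$. The choice $A=1$, $G=U\Gamma$ gives $\hat m_x-m_x$.

**Lemma.** *Let $R\ge16$. For fixed Hermitian $F_x$ with $|F_x|\le\frac12$, and fixed $a_x\in[0,1]$,*

$$\mathbb E_{\pi_0}\exp\Big(R\sum_x\langle F_x,z_x\rangle\Big)\le\exp\Big(R\sum_x|F_x|^2\Big),\tag{15}$$

$$\mathbb E_{\pi_0}\exp\Big(\frac R8\sum_xa_x\psi(z_x)\Big)\le\exp\Big(2\sum_xa_x\Big).\tag{16}$$

*Proof.* Put $F=\bigoplus_xF_x$ and $M=\frac12G^\dagger(FA+A^\dagger F)G$. Then $\sum_x\langle F_x,z_x\rangle=\operatorname{Tr}M(C-1)$. The eigenvalues of $M$ satisfy $|\lambda_k|\le\frac12$ and $\sum_k\lambda_k^2\le\sum_x|F_x|^2$. The left side of (15) is the Gaussian integral

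$$\prod_k\Big(\frac{e^{-\lambda_k}}{1-\lambda_k}\Big)^R .$$

The inequality $-\lambda-\ln(1-\lambda)\le\lambda^2$, valid for $|\lambda|\le\frac12$, proves (15).

For (16), identify Hermitian $2\times2$ matrices with $\mathbb R^4$. Let $\rho$ be the probability measure on the ball $|F|\le\frac12$ with density proportional to $e^{-R|F|^2}$. Its normalizing integral is at most $(\pi/R)^2$. Define

$$Z(z)=\int e^{R\langle F,z\rangle-R|F|^2}\rho(dF).$$

Restrict the integral to $F=F_0+F'$, with $F_0=z/(4\max(1,|z|))$ and $|F'|\le\frac14$. We have

$$\langle F_0,z\rangle-2|F_0|^2\ge\psi(z)/8 .$$

The term in the exponent that is linear in $F'$ can only increase the integral, because the domain is symmetric. Therefore

$$Z(z)\ge e^{R\psi(z)/8}\Big(\frac R\pi\Big)^2\int_{|F'|\le1/4}e^{-2R|F'|^2}dF'=e^{R\psi(z)/8}\,\frac{1-(1+R/8)e^{-R/8}}4\ge e^{R\psi(z)/8-2}.$$

The last step uses $R\ge16$ and $(1-3e^{-2})/4>e^{-2}$. By concavity of $Z^a$,

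$$e^{Ra\psi(z)/8}\le e^{2a}Z(z)^a\le e^{2a}\big[1-a+aZ(z)\big].$$

The product $\prod_x[1-a_x+a_xZ(z_x)]$ is an average of $\exp\big(R\sum_x\langle F_x,z_x\rangle-R\sum_x|F_x|^2\big)$. In this average the $F_x$ are independent, drawn from $\rho$ with probability $a_x$ and zero otherwise. By (15), the expectation of the product is at most one, which proves (16). ∎

The lemma does not require different sites to be independent.

### Proof of Theorem 1

Unmarked expectations refer to the random-orbital run. Let $\pi_s$ be the conditional law of $\xi$ given $Y$ up to time $s$, and put $I_s=S(\pi_s\|\pi_0)$. Let $J(s)$ be the relative entropy of the joint law of $(\xi,Y|_{[0,s]})$ with respect to $\pi_0\otimes Q_s$. The chain rule gives

$$J(s)=\mathbb EI_s+S(P_s\|Q_s)\ge\mathbb EI_s .\tag{17}$$

Given $\xi$, the drifts in (6) differ by $w$ along any path. Without knowledge of $\xi$, they differ by $b_x=\mathbb E_{\pi_s}w_x$, because $m_x$ is determined by the path. The Girsanov formula and the innovation theorem give

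$$J(t)=\frac1{2D}\int_0^t\mathbb E\sum_x|w_x|^2ds,\qquad S(P_t\|Q_t)=\frac1{2D}\int_0^t\mathbb E\sum_x|b_x|^2ds .\tag{18}$$

*Information gained by the fields.* Fix the path up to time $s$. Then $G=U_s\Gamma$ is a fixed contraction, and $z_x$ is the function of $\xi$ considered in the lemma. Equations (14) and (16), with $a_x=1$, give

$$\sum_x\mathbb E_{\pi_s}\psi(z_x)\le\frac8R\,(I_s+2V).\tag{19}$$

By (2), $|w_x|^2\le L^2\psi(z_x)$. Set $\theta(s)=4L^2s/(DR)$. Equations (17)–(19) yield $dJ/d\theta\le J+2V$ with $J(0)=0$, so

$$J\le2V(e^\theta-1).\tag{20}$$

The hypothesis $R\ge R_0$ ensures $\theta\le1$. Averaging (19) now gives $\mathbb E\sum_x\psi(z_x)\le16e^\theta V/R\le44V/R$, the second bound in (8).

*Bias of the fields.* Keep the path fixed. Write $b_x=La_xq_x$ with $|q_x|=1$, where $a_x\in[0,1]$ by (2). Define

$$F_x=\frac{a_x}{4L}\,W'(m_x)^{T}q_x,\qquad\text{so that}\quad|F_x|\le\frac{a_x}4 .$$

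Both $a_x$ and $F_x$ depend only on the path, so the lemma applies to them. The Taylor bound in (2) gives

$$a_x^2=\frac{a_x}L\langle q_x,b_x\rangle\le4\,\langle F_x,\mathbb E_{\pi_s}z_x\rangle+a_x\,\mathbb E_{\pi_s}\psi(z_x).$$

Combining (14) with (15), and then with (16), bounds the sums of the two terms:

$$4\sum_x\langle F_x,\mathbb E_{\pi_s}z_x\rangle\le\frac{4I_s}R+\frac14\sum_xa_x^2,$$

$$\sum_xa_x\mathbb E_{\pi_s}\psi(z_x)\le\frac{8I_s}R+\frac{16}R\sum_xa_x\le\frac{8I_s}R+\frac14\sum_xa_x^2+\frac{256V}{R^2}.$$

Hence

$$\sum_x|b_x|^2\le L^2\Big(\frac{24I_s}R+\frac{512V}{R^2}\Big).$$

By (17) and (18), $dS/d\theta\le3J+64V/R$. Inserting (20) and integrating gives

$$\frac{S(P_t\|Q_t)}V\le6(e^\theta-1-\theta)+\frac{64\,\theta}R .$$

For $\theta\le1$ we have $6(e^\theta-1-\theta)\le\frac92\theta^2$. The right side is thus at most $\frac92(\theta+8/R)^2\le\frac92(R_0/R)^2$. ∎

Equation (10) follows by applying (14) to $\lambda(X-\mathbb E_QX)$ and optimizing over $\lambda$.

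### Optimality of the exponent of $V$

Take an integrator with fixed $\tau$ and $D$, and a homogeneous state of density $n>0$. Suppose that one component of $W$ is a function $g(n)$ of the density alone, with $g''(n)\ne0$. The Hartree term proportional to $n^{2/3}$ is an example. Let $X$ be the box average of that component of $Y(\tau)/\tau$.

During the first step, the sampled density is $n$ times a mean of $R$ unit exponential variables. Taylor expansion gives

$$\mathbb E_PX-\mathbb E_QX=\frac{n^2g''(n)}{2R}+o(1/R).$$

The noise contributes $D/(\tau V)$ to the variance of $X$ under either law. The gradient of the sampled part of $X$ with respect to $\xi_r$ has norm $O(L\|\xi_r\|/(RV))$. The Poincaré inequality therefore bounds its variance by $O(L^2/(RV))$.

If $R\to\infty$ and $R/\sqrt V\to0$, the shift of the mean is much larger than either standard deviation. By Chebyshev's inequality, a threshold on $X$ distinguishes $P_t$ from $Q_t$ with probability tending to one, for any $t\ge\tau$.

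### Energy supplied by the noise

Let $T_\alpha$, for $\alpha=1,\dots,3V$, be the Pauli matrices on each site divided by $\sqrt2$. Itô's formula applied to (3) gives

$$\frac{d}{dt}\mathbb E_QE=\frac D2\sum_\alpha\mathbb E_Q\Big\{\operatorname{Tr}\mathcal H[T_\alpha,[T_\alpha,\gamma]]+\mathcal F''\big(i[T_\alpha,m],i[T_\alpha,m]\big)\Big\},$$

where $m$ is the block on the site of $T_\alpha$. Since $\|\gamma-\frac12\|\le\frac12$, the double commutator has norm at most one, and $|[T_\alpha,m]|\le1$. The double commutator also has rank at most four. Each term is therefore at most $4\Lambda+L$ in magnitude, which proves (7).

### Proof of Theorem 2

We bound the error simultaneously for every propagator that the run could produce. Suppose that all of them lie within operator distance $1/R$ of a deterministic set $\mathcal N$ of at most $e^{\beta V}$ unitaries.

*Uniform estimate.* Apply Markov's inequality to (16), with $a_x=1$, for each $U'\in\mathcal N$ and for both $A=1$ and $A=K/\|K\|$. Except with probability $2e^{\beta V}e^{-(\beta+2)V}\le e^{-V}$, all the corresponding errors $z'_x$ satisfy

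$$\sum_x\psi(z'_x)\le8(\beta+4)V/R .$$

The quantity $R\operatorname{Tr}C$ is a sum of $2VR$ unit exponential variables. Thus $\operatorname{Tr}C\le4V$ except with probability $(2/e)^{2VR}\le e^{-V}$, and then $\|\Gamma(C-1)\Gamma^\dagger\|_1\le6V$.

The Frobenius norms of the diagonal blocks of a matrix sum to at most its trace norm. If $\|U-U'\|\le1/R$, it follows that $\sum_x|z_x-z_x'|\le12V/R$. Since $\psi$ is 2-Lipschitz,

$$\frac1V\sum_x\psi(z_x)\le\frac{8(\beta+7)}R\tag{21}$$

for all possible propagators and both choices of $A$. In particular, (21) holds for the propagator that the random orbitals themselves generate. Together with (2), this proves (12) once $\beta$ is bounded.

*Counting in case (a).* Divide $[0,s]$ into $k=\lceil1+t\rceil$ equal intervals. On each, truncate the Dyson series at order $q$. The remainder is at most $\Lambda^{q+1}/(q+1)!$, which is below $\eta=1/(4kR)$ for $q=O(\Lambda+\ln(1/\eta))$.

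If the stencil has range $\ell$, the truncated series has range $q\ell$. It therefore lies in the ball of radius two of a fixed normed space, of real dimension $d\le8V(2q\ell+1)^3$. By the volume bound, that ball has an $\eta$-net with at most $(5/\eta)^d$ points.

Replace each net point by a unitary within distance $2\eta$, and discard it if there is none. Each factor of the propagator is then within $4\eta$ of one of these unitaries. Errors add in a product of unitaries, so the $k$-fold products form a suitable set $\mathcal N$, with $\beta=O(k\ln^4(kR))$.

*Counting in case (b).* During the $j$-th on-site step, the propagator is a product of fixed kinetic factors and $j\le N_t$ block-diagonal factors. The blocks lie in $SU(2)$, because $W$ is traceless. This three-dimensional group has a net of resolution $1/(N_tR)$ with at most $(c_0N_tR)^3$ points, where $c_0$ is absolute. Hence

$$|\mathcal N|\le N_t\,(c_0N_tR)^{3VN_t},\qquad \beta=O(N_t\ln(N_tR)).$$

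*Energy.* The sampled matrix $\hat\gamma=R^{-1}\sum_r\chi_r\chi_r^\dagger$ solves (1) exactly, so $E[\hat\gamma]$ is constant. Since $|z|\le\psi(z)+\sqrt{\psi(z)}$, Eq. (21) gives $\sum_x|z_x|\le V(\epsilon+\epsilon^2)$ for both choices of $A$.

The choice $A=K/\|K\|$ bounds $|\operatorname{Tr}K(\hat\gamma-\gamma)|$ by $\sqrt2\,\|K\|V(\epsilon+\epsilon^2)$. The choice $A=1$ bounds the difference of the local energies by $\sup|W|\,V(\epsilon+\epsilon^2)$. Comparing $E[\gamma]$ with $E[\hat\gamma]$ at times $0$ and $s$ proves (13). ∎

### Initial state preparation

Let $\mathcal H_0$ be the static Hamiltonian, including the imprinted vortices. At temperature $T>0$, on the complete basis, the desired state is $\gamma_*=(1+e^{-\mathcal H_0/T})^{-1}$.

The square root of the Fermi function is analytic in the strip $|\operatorname{Im}E|<\pi T$ and bounded on half of that strip. By Bernstein's theorem [16], it is approximated to accuracy $\eta$ on $[-\Lambda,\Lambda]$ by a real polynomial $p$ of degree

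$$O\Big(\frac\Lambda T\ln\frac{\Lambda}{T\eta}\Big),\qquad T\le\Lambda .$$

After a rescaling by $1+O(\eta)$ we have $|p|\le1$, and we take $\Gamma=p(\mathcal H_0)$. At zero temperature with a spectral gap $E_g$, one uses $T=E_g/\ln(1/\eta)$. A gapless edge or a sharp energy cutoff must be smoothed over a finite width.

The resulting difference between $\gamma_0=\Gamma\Gamma^\dagger$ and $\gamma_*$ is not amplified. Along a given path both states evolve with the same unitary, so (2) bounds the squared difference of their drifts by $L^2\|\gamma_0-\gamma_*\|_2^2$. If $Q_t^*$ is the full-orbital law started from $\gamma_*$, the Girsanov formula gives

$$S(P_t\|Q_t^*)\le2S(P_t\|Q_t)+\frac{L^2t}D\|\gamma_0-\gamma_*\|_2^2 .$$

In Theorem 2, starting the full state from $\gamma_*$ adds at most $2\|\gamma_0-\gamma_*\|_1/V$ to $\epsilon^2$. For thermal or gapped states, $\eta=1/R$ therefore preserves both theorems up to constants. Preparation then costs $O(RV\ln V)$ operations times the degree of $p$, which depends on $R$ only through logarithms.
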